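# Optimal Contracts Beyond Ultra Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman and Yashin showed that an optimal linear contract can be computed in polynomial time for Ultra rewards. Baldwin, Dütting, Feldman and Schlesinger then bounded the number of critical values for the larger class ASC, and obtained algorithms for some of its subclasses. We prove three further results.

1. We give a polynomial-time algorithm for a class that strictly contains the Ultra and supermodular rewards and is not contained in ASC.
2. We give a polynomial-time algorithm for almost every ASC reward, and for almost every reward in each of a hierarchy of larger demand types.
3. We give an $n^{O(\sqrt n)}$-time algorithm for every ASC reward.

All three algorithms are exact and deterministic.

## 1. Introduction

### Model and definitions

An agent chooses a subset of a set $N$ of $n$ actions. The reward $f:2^N\to[0,1]$ is monotone, the cost $c$ is nonnegative, and $f(\emptyset)=c(\emptyset)=0$. Under a contract $\alpha\in[0,1]$, the agent picks a set $S_\alpha$ maximizing $\alpha f-c$, with ties broken toward larger $f$. An *optimal contract* maximizes $(1-\alpha)f(S_\alpha)$. The *critical values* are the breakpoints in $(0,1]$ of
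$$U(\alpha)=\max_S\,\big(\alpha f(S)-c(S)\big).$$

Functions are given by value oracles. Their values are rationals of bit length at most a known $\beta$, and running times suppress a factor polynomial in $\beta$. For a vector $p$, write $p(S)=\sum_{i\in S}p_i$.

For $u:2^N\to\mathbb R$ and $p\in\mathbb R^N$, the family $D_u(p)=\arg\max_S(u(S)-p(S))$ is a *cell* of $u$. A *demand query* asks for one of its members. A cell with exactly two members is an *edge*. Two sets are *nested* if one contains the other. A *swap* replaces one element of a set by another.

- $u$ is **Ultra** if, whenever $|X|\le|Y|$ and $i\in X\setminus Y$, some $j\in Y\setminus X$ satisfies
$$u(X)+u(Y)\le u(X-i+j)+u(Y+i-j).\tag{1}$$
- $u$ is **layerwise** if this is required only when $|X|=|Y|$. Equivalently, each cardinality layer is a valuated matroid [DW], with no relation between different layers.
- For $k\ge2$, $u\in\mathrm{ASC}_k$ if every edge $\{X,Y\}$ is nested or has $|X\triangle Y|\le k$. The class $\mathrm{ASC}=\mathrm{ASC}_2$, whose edges are nested pairs and swaps, is the demand type "All Substitutes and Complements" of [BDFS].

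### Previous results

Dütting, Ezra, Feldman and Kesselheim [DEFK] introduced the model and gave a polynomial-time algorithm for gross substitutes rewards with additive costs. Supermodular rewards with submodular costs are also tractable [DFG, DDPP].

The main theorem of Feldman and Yashin [FY] gives polynomial time for Ultra rewards with additive costs. They extend it to costs that are additive plus symmetric, with a bound of $n^2(n+1)(n+2)/2$ on the number of critical values.

The strongest later results we know are due to Baldwin, Dütting, Feldman and Schlesinger [BDFS], for additive costs.

- ASC contains the Ultra and supermodular functions and has $O(n^2)$ critical values.
- Demand queries take polynomial time when the edge directions come from a known list of polynomial size. This gives polynomial-time contracts for the classes GSC and GSC+, and for $\Delta$-substitutes within ASC.
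- They conjecture that, under two invariance axioms, no broader demand type has polynomially many critical values.

ASC has exponentially many edge directions. For general ASC rewards, we know of no earlier algorithm faster than exhaustive search.

### New results

A function $F$ on integer vectors is *supermodular* if $F(x\vee y)+F(x\wedge y)\ge F(x)+F(y)$, and *submodular* if $-F$ is supermodular. This imposes no condition along a single coordinate.

**Theorem A.** Partition $N$ into blocks $N_1,\dots,N_m$, and let $\kappa(S)=(|S\cap N_b|)_{b\le m}$. Suppose
$$f(S)=F(\kappa(S))+\sum_b f_b(S\cap N_b),\qquad c(S)=G(\kappa(S))+w(S),$$
where the partition, the vector $w$, and oracles for $F,G,f_b$ are given. Suppose each block is labelled as one of the following.

- *Ultra block:* $f_b$ is Ultra.
- *ASC block:* $f_b\in\mathrm{ASC}$ comes with a demand oracle, and $F$ is convex and $G$ is concave in coordinate $b$.
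- *Free block:* $f_b$ is layerwise.

Suppose that, whenever the free coordinates are fixed, $F$ is supermodular and $G$ is submodular in the other coordinates. Let $r$ be the number of free blocks.

Then there are fewer than $(n+1)^r\big(\tfrac{n(n+1)}2+1\big)$ critical values, and an optimal contract can be computed in time $n^{O(r+1)}$.

One Ultra block gives both results of [FY] quoted above. Singleton blocks give the supermodular theorem. One ASC block gives the contract results of [BDFS], using their demand algorithm. New cases include any number of teams with Ultra rewards, coupled by a bonus such as $\prod_b\psi_b(|S\cap N_b|)$ with each $\psi_b$ nonnegative and nondecreasing.

Even a single block improves on [FY].

**Corollary A′.** Let $c$ be additive plus symmetric.

1. For Ultra $f$, there are at most $n(n+1)/2$ critical values.
2. For layerwise $f$, an optimal contract can be computed in polynomial time, and there are at most $(n^3+5n)/6$ critical values. This bound is attained for every $n$, with additive costs.

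For $n\ge3$, the rewards attaining this bound lie outside ASC, since Theorem A bounds ASC by $n(n+1)/2$.

Call a family of sets *$k$-narrow* if any two members are nested or differ in at most $k$ elements. Call a function $k$-narrow if all its cells are. Let $\mathcal N_k$ be the topological closure of the set of $k$-narrow functions.

**Theorem B.** Let $k\ge2$.

1. For $f\in\mathcal N_k$ and additive costs, there are $n^{O(k)}$ critical values. An optimal contract can be computed from value queries in time $n^{O(k)}$.
2. $\mathrm{ASC}_k\setminus\mathcal N_k$ lies in a finite union of hyperplanes. In contrast, ASC has nonempty interior, and so does $\mathrm{ASC}_k\setminus\mathrm{ASC}$ when $k,n\ge3$.

So for each fixed $k$, the problem is solvable in polynomial time for Lebesgue-almost every reward in $\mathrm{ASC}_k$. Any superpolynomial examples in $\mathrm{ASC}_k$, as predicted by the conjecture of [BDFS], must come from a null set.

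**Theorem C.** For fixed $k$, a demand query for any function in $\mathrm{ASC}_k$ can be answered from value queries in time $n^{O(\sqrt n)}$. Consequently, for every ASC reward with additive costs, an optimal contract can be computed in time $n^{O(\sqrt n)}$.

## 2. Preliminaries

**Lemma 1** (Eisner–Severance [ES]; see also [DFG]). Suppose the upper envelope of finitely many lines has $K$ breakpoints in a closed interval. Suppose an oracle returns, at any given point, some line attaining the envelope. Then $O(K+1)$ calls return a line for every linear piece on the interval. Each call is at an endpoint or at the intersection of two lines returned earlier.

The right derivative of $U$ at $\alpha$ is $f(S_\alpha)$. Hence some optimal contract is $0$ or a critical value, and it can be read off from $U$. At $\alpha=0$ the empty set maximizes $\alpha f-c$. It therefore suffices to bound the number of critical values and to compute *some* maximizer of $\alpha f-c$ for a given $\alpha>0$.

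**Lemma 2.**

(a) If a member $X$ of a cell $D$ does not maximize a linear function $z$ over $D$, then some edge $\{X,Y\}\subseteq D$ has $z(Y)>z(X)$.

(b) If $X$ does not maximize $u$, then some edge $\{X,Y\}$ has $u(Y)>u(X)$.

(c) $\mathrm{ASC}_k$ is closed under positive scaling, adding linear functions, and restricting to an interval $\{S:L\subseteq S\subseteq L'\}$.

*Proof.* (a) For small $\varepsilon>0$, the cell $D_u(p-\varepsilon y)$ consists of the maximizers of $y$ in $D_u(p)$. So the vertices of every face of the polytope $\operatorname{conv}\{\mathbf 1_S:S\in D\}$ form a cell. A nonoptimal vertex of a polytope has an improving edge.

(b) Put $z=\mathbf 1_X-\mathbf 1_{N\setminus X}$, whose unique maximizer is $X$. Let $\mu>0$ be least such that $X$ maximizes $u+\mu z$. That cell has another member. By (a), applied to $-z$, it contains an edge $\{X,Y\}$. Then $u(Y)-u(X)=\mu(z(X)-z(Y))>0$.

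(c) The first two operations preserve cells. A cell of the restriction is a cell of $u$: use very negative prices on $L$ and very high prices outside $L'$. ∎

## 3. Proof of Theorem A

Fix the cardinalities of the free blocks, which can be done in at most $(n+1)^r$ ways. Let $\mathcal F$ be the family of sets with these cardinalities, and let $U_{\mathcal F}(\alpha)=\max_{S\in\mathcal F}(\alpha f(S)-c(S))$. We will compute a maximizer over $\mathcal F$ in polynomial time, and show that $U_{\mathcal F}$ has at most $n(n+1)/2+1$ pieces on $\alpha>0$. Since $U=\max_{\mathcal F}U_{\mathcal F}$, Lemma 1 then gives the theorem.

Fix $\alpha>0$. Put $v_b=\alpha f_b-w$ on $N_b$, and $H=\alpha F-G$. Let $M_b(\ell)$ be the family of maximizers of $v_b$ among the $\ell$-subsets of $N_b$, and let $m_b(\ell)$ be their value.

Define the *admissible* sizes of a block as follows.

- For an Ultra block, all sizes are admissible.
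- For a free block, only the fixed size is admissible.
- For an ASC block, the admissible sizes are the slopes of the linear pieces of $E_b(\lambda)=\max_{S\subseteq N_b}(v_b(S)+\lambda|S|)$.

**Lemma 3.** Let $\ell$ be an admissible size of block $b$.

(a) If $X\in M_b(\ell)$ does not maximize $w$ over $M_b(\ell)$, then $X-i+j\in M_b(\ell)$ for some swap with $w_j>w_i$.

(b) If $\ell'>\ell$ is admissible, every member of $M_b(\ell)$ is contained in a member of $M_b(\ell')$.

(c) The admissible sizes, and a member of each $M_b(\ell)$, can be found in polynomial time.

*Proof for Ultra and free blocks.* Inequality (1) passes from $f_b$ to $v_b$. If $X$ and $Y$ are optimal in their layers and satisfy (1), then both exchanged sets are optimal in their layers too.

For (a), choose a maximizer $Y$ of $w$ in $M_b(\ell)$ closest to $X$, and exchange. If $w_i\ge w_j$, then $Y+i-j$ would be a closer maximizer. Hence $w_j>w_i$.

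Part (b) is vacuous for free blocks. For an Ultra block, choose $Y\in M_b(\ell')$ minimizing $|X\setminus Y|$. If this number were positive, an exchange would decrease it.

Part (c) is the greedy algorithm for valuated matroids [DW].

*Proof for ASC blocks.* For $\lambda$ inside the piece of slope $\ell$, the maximizers of $v_b+\lambda|\cdot|$ are exactly $M_b(\ell)$. So $M_b(\ell)$ is a cell whose edges are all swaps, and Lemma 2(a) gives (a).

An edge that changes cardinality is nested. Applying Lemma 2(a) repeatedly with $z=\mathbf 1$ shows:

$(*)$ Every member of a cell of $v_b$ is contained in a member of that cell of maximum size.

Apply $(*)$ at successive breakpoints of $E_b$ to get (b). For (c), apply Lemma 1 to $E_b$, which has at most $n$ breakpoints. ∎

Let $D$ be the family of maximizers of $\alpha f-c$ over $\mathcal F$.

**Lemma 4.** A member of $D$ can be found in polynomial time. Moreover, there is a vector $\kappa^*$ such that every member of $D$ is contained in a member of $D^*=\{S\in D:\kappa(S)=\kappa^*\}$, and
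$$D^*=\Big\{\bigcup_b X_b:\ X_b\in M_b(\kappa_b^*)\Big\},\qquad\text{with every }\kappa^*_b\text{ admissible.}$$

*Proof.* We first show that every $X\in D$ is contained in a member of $D$ whose block sizes are all admissible.

Take an ASC block $b$ and hold the other blocks of $X$ fixed. Then $X_b=X\cap N_b$ maximizes $v_b(S)+h(|S|)$ for a convex function $h$. Let $\lambda$ be a subgradient of $h$ at $\ell_0=|X_b|$. For every $S\subseteq N_b$,
$$v_b(S)+\lambda|S|\le v_b(S)+h(|S|)-h(\ell_0)+\lambda\ell_0\le v_b(X_b)+\lambda\ell_0.$$
So $X_b$ maximizes $v_b+\lambda|\cdot|$, and every other maximizer of that function also maximizes $v_b+h(|\cdot|)$. By $(*)$ we may enlarge $X_b$ to a largest such maximizer. Its size is the right derivative of $E_b$ at $\lambda$, which is admissible. Repeat this for each ASC block.

The members of $D$ with admissible sizes are therefore exactly the unions of sets from $M_b(\kappa_b)$, where $\kappa$ maximizes
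$$H(\kappa)+\sum_b m_b(\kappa_b)$$
over admissible vectors. This function is supermodular on a product of chains. Maximizing it is submodular function minimization over a ring family on at most $n$ elements, which takes polynomial time [Sch].

Its maximizers are closed under $\vee$, so there is a greatest one, $\kappa^*$. Lemma 3(b) gives the containment claim. ∎

**Counting pieces.** We use the rank potential of [DEFK]. Number the actions so that $w_1\le\dots\le w_n$, and let $\Phi(S)=\sum_{i\in S}i$.

We claim that every maximizer $X$ of $\Phi$ over $D$ also maximizes $f$ over $D$. By Lemma 4, $X\in D^*$. By Lemma 3(a), $X$ maximizes $w$ over $D^*$, since otherwise a swap would increase $\Phi$. On $D^*$ we have
$$\alpha f(S)=U_{\mathcal F}(\alpha)+G(\kappa^*)+w(S),$$
so $X$ maximizes $f$ over $D^*$. Monotonicity of $f$ and Lemma 4 prove the claim.

Now let $\alpha$ be a breakpoint of $U_{\mathcal F}$. The optimal sets just to its left are the minimizers of $f$ over $D$. Those just to its right are the maximizers of $f$ over $D$. These two families are disjoint, so by the claim the largest potential of an optimal set strictly increases across $\alpha$. Since $\Phi$ is an integer between $0$ and $n(n+1)/2$, Theorem A follows. ∎

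### Proof of Corollary A′

Part 1 is Theorem A with one Ultra block.

For part 2, use one free block. On $\ell$-sets, the largest and smallest values of $\Phi$ differ by $\ell(n-\ell)$. So the number of pieces of $U$ is at most
$$\sum_{\ell=0}^n\big(\ell(n-\ell)+1\big)=\frac{n^3+5n}{6}+1.\tag{2}$$

For tightness, let $w_i=2^i$, $\delta_j=w_{j+1}-w_j$, and $\varphi(x)=x-\varepsilon x^2$ with $\varepsilon>0$ small. Set $f_0=\varphi\circ w$ on $\emptyset$ and $N$.

Fix $0<\ell<n$. The *moves* of $S=\{s_1<\dots<s_\ell\}$ are the pairs $(a,j)$ with $a\le j<s_a$. Then
$$w(S)=w([\ell])+\sum_{\text{moves }(a,j)\text{ of }S}\delta_j .$$
Order the $\ell(n-\ell)$ possible moves by decreasing $a$, and then by increasing $j$. Each initial segment is the set of moves of some $\ell$-set, which we call *special*. We also call $\emptyset$ and $N$ special.

Let $\theta_{a,j}$ be the secant slope of $\varphi$ between the $w$-values of the special sets just before and just after move $(a,j)$. These slopes decrease along the order. Define
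$$f_0(S)=\varphi(w([\ell]))+\sum_{\text{moves }(a,j)\text{ of }S}\theta_{a,j}\delta_j .$$
For a given total length $\sum\delta_j$, the last sum is at most what one gets by taking the steepest slopes first. By concavity, $f_0(S)\le\varphi(w(S))$, with equality for special sets.

To see that $f_0$ is layerwise, fill each undefined $\theta_{a,j}$, for $1\le j<n$, with any defined value from the same row $a$. Then $\theta_{a,j}$ increases with $a$. So for the weights $A_{a,i}=\sum_{j<i}\theta_{a,j}\delta_j$, the order-preserving assignment of the rows $[\ell]$ to the columns $S$ has maximum weight. Thus, on layer $\ell$, $f_0$ is a constant plus a maximum-weight assignment value. Such a function is a valuated matroid [Mur, §5.2].

As $\varepsilon\to0$ we have $f_0\to w$, so $f_0$ is monotone for small $\varepsilon$. Take $f=f_0/w(N)$ and $c=w/(2w(N))$. The subset sums of $w$ are distinct and $\varphi$ is strictly concave. Hence each special set $S$ is the unique best response at $\alpha=1/(2\varphi'(w(S)))\in(0,1)$. The number of special sets is exactly (2). ∎

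## 4. Proof of Theorem B

### Almost every function in $\mathrm{ASC}_k$ is narrow

Suppose a cell of $u$ has affinely dependent indicator vectors. Take an affine dependence $(\gamma_S)$ among them. Then $\sum_S\gamma_Su(S)=0$. There are finitely many families of sets, so the functions with such a cell lie in finitely many hyperplanes.

For every other function, each cell spans a simplex, so any two of its members form an edge. If such a function is in $\mathrm{ASC}_k$, it is $k$-narrow.

Next, two sets satisfying $u(X)+u(Y)<u(X\cup Y)+u(X\cap Y)$ cannot share a cell. For $u(S)=|S|^2$, the slack in this inequality is $2|X\setminus Y||Y\setminus X|$. So all functions near $|S|^2$ are in ASC.

Now add $5$ to the values of $\{1\}$ and $\{2,3\}$. Non-nested pairs at distance at least $4$ still have slack at least $1$, so all nearby functions are in $\mathrm{ASC}_3$. At prices $(5,4,4)$, with all other prices very high, the cell is $\{\{1\},\{2,3\}\}$. This edge survives small perturbations after adjusting $p_1$, so no nearby function is in ASC.

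Adding a multiple of $|S|$ and rescaling turns both examples into strictly monotone rewards. This proves part 2.

### Demand queries

For $x\in[0,1]^N$, define the concave closure
$$\hat u(x)=\max\{\mathbb E\,u(S):\ \mathbb E\,\mathbf 1_S=x\}.$$
It is concave and piecewise affine, and it is affine on the convex hull of each cell. By linear programming duality, an optimal distribution is supported in a single cell.

**Lemma 5.** Let a distribution with mean $x$ have $k$-narrow support, and let $S$ be in the support. If $I\subseteq S$, $J\subseteq N\setminus S$ and $|I|=|J|=k$, then $x(I)>x(J)$.

*Proof.* Every $T$ in the support satisfies $T\subseteq S$, or $T\supseteq S$, or $|T\triangle S|\le k$. In each case $|T\cap I|-|T\cap J|\ge0$. For $T=S$ this difference is $k$. Take expectations. ∎

The next proof combines a linear program supported near a chain with the ellipsoid method. Mizutani and Yoshida used this method for relaxations of submodularity; see [Miz].

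**Lemma 6.** A function $u\in\mathcal N_k$ can be maximized in time $n^{O(k)}$.

*Proof.* Given $x$, sort the actions by nonincreasing $x_i$, and let $L_\ell$ consist of the first $\ell$. Put
$$\mathcal C(x)=\{S:\ |S\setminus L_{|S|}|<k\}.$$
This family has $n^{O(k)}$ members.

Suppose $u$ is $k$-narrow. Then an optimal distribution for $\hat u(x)$ is supported in $\mathcal C(x)$. Otherwise some $S$ in the support would admit $k$-subsets $I\subseteq S\setminus L_{|S|}$ and $J\subseteq L_{|S|}\setminus S$. These satisfy $x(I)\le x(J)$, contradicting Lemma 5.

So $\hat u(x)$ equals the value of the linear program restricted to $\mathcal C(x)$. Both values are continuous in $u$, so the equality holds throughout $\mathcal N_k$.

Take $M\ge\max|u|$. We can now test membership in the polytope
$$\{(x,z):\ x\in[0,1]^N,\ -M-2\le z\le\hat u(x)\}.$$
Its vertices have polynomial bit length, and it contains the ball of radius $\frac12$ about $(\frac12\mathbf 1,-M-1)$. For such a polytope, exact linear optimization reduces in polynomial time to membership [GLS, §§4.3 and 6.3].

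Maximize $z$, and solve the restricted program at the resulting $x$. Every set in its support maximizes $u$. ∎

The class $\mathcal N_k$ is closed under positive scaling and adding linear functions. So Lemma 6 maximizes $\alpha f-c$.

### Critical values

The next lemma says that a large group of actions, taken as a whole, is complementary to every other action.

**Lemma 7.** Let $u\in\mathcal N_k$ and $|P|\ge3k$. For $C\subseteq N\setminus P$, define
$$\rho(C)=\hat u\big(\mathbf 1_C+\tfrac23\mathbf 1_P\big)-\hat u\big(\mathbf 1_C+\tfrac13\mathbf 1_P\big).$$
Then $\rho$ is nondecreasing in $C$.

*Proof.* By continuity, assume $u$ is $k$-narrow. Fix $C$ and an action $e\notin C\cup P$. On $[0,1]^2$, put
$$g(\sigma,t)=\hat u(\mathbf 1_C+\sigma\mathbf 1_P+t\mathbf 1_{\{e\}}).$$

*Claim.* Every point $(\sigma,t)$ with $\frac13\le\sigma\le\frac23$ lies in the relative interior of a segment on which $g$ is affine, and whose direction $(a,b)$ has $a>0$ and $b\ge0$.

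Take an optimal distribution at that point. All elements of $P$ have the same marginal. So by Lemma 5, every set $S$ in the support is either *low*, meaning $|S\cap P|<k$, or *high*, meaning $|P\setminus S|<k$. Both kinds occur, because $k\le\sigma|P|\le|P|-k$. A low set and a high set differ in more than $k$ elements. Hence every low set is contained in every high set.

Let $\theta\in(0,1)$ be the probability that $S$ is high, and let $i\in P$. Either $i$ is in every high set, or it is in no low set. In both cases,
$$\Pr[i\in S\text{ and }S\text{ is high}]=\min(\sigma,\theta).$$
This does not depend on $i$. So the conditional means of the low sets and of the high sets are both constant on $P$. They correspond to points $(\sigma_0,t_0)$ and $(\sigma_1,t_1)$ with $\sigma_0<\sigma_1$ and $t_0\le t_1$. Both means lie in the convex hull of one cell, so $g$ is affine between them. This proves the claim.

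The maximal regions on which $g$ is affine are finitely many polygons. Call a segment shared by two of them a *crease*. Near a relative interior point of a crease, $g$ is the minimum of two distinct affine functions. So $g$ is affine through that point only along the crease. By the claim, every crease meeting the strip $\frac13<\sigma<\frac23$ has a direction $(a,b)$ with $a>0$ and $b\ge0$.

Move upward along a vertical line in the strip that avoids all polygon vertices. At each crease, the gradient of $g$ changes by some $(\Delta_\sigma,\Delta_t)$. Continuity gives $a\Delta_\sigma+b\Delta_t=0$, and concavity gives $\Delta_t\le0$. Hence $\Delta_\sigma\ge0$.

It follows that $\partial_\sigma g(\sigma,0)\le\partial_\sigma g(\sigma,1)$ for almost every $\sigma\in[\frac13,\frac23]$. Integrating gives $\rho(C)\le\rho(C+e)$. ∎

**Lemma 8.** Let $u\in\mathcal N_k$, $X\in D_u(p)$ and $Y\in D_u(q)$. If $P=X\setminus Y$ has at least $3k$ elements, then $p(P)\le q(P)$.

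*Proof.* The concave function $\sigma\mapsto\hat u(\mathbf 1_{X\cap Y}+\sigma\mathbf 1_P)-\sigma p(P)$ is maximized at $\sigma=1$, so it is nondecreasing. Similarly, $\sigma\mapsto\hat u(\mathbf 1_Y+\sigma\mathbf 1_P)-\sigma q(P)$ is maximized at $\sigma=0$, so it is nonincreasing. With Lemma 7,
$$\tfrac13p(P)\le\rho(X\cap Y)\le\rho(Y)\le\tfrac13q(P).\qquad∎$$

To finish the proof of Theorem B, choose a point inside each piece of $U$ on $\alpha>0$, and a best response there. By monotonicity, we may take each chosen set to contain all zero-cost actions. The chosen sets are distinct.

Suppose $X$ is chosen at $\alpha$ and $Y$ at $\alpha'>\alpha$. Then $X\in D_f(c/\alpha)$ and $Y\in D_f(c/\alpha')$. Every element of $X\setminus Y$ has positive cost, so Lemma 8 forces $|X\setminus Y|<3k$.

Thus every chosen set of a given size is obtained from the first chosen set of that size by fewer than $3k$ swaps. So $U$ has $n^{O(k)}$ pieces. Lemmas 1 and 6 complete the proof. ∎

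## 5. Proof of Theorem C

By Lemma 2(c), it suffices to maximize a function $u\in\mathrm{ASC}_k$. The statement about contracts then follows from Theorem A with one ASC block.

Let $\mathcal A(X)$ consist of the subsets of $X$, the supersets of $X$, and the sets within Hamming distance $k$ of $X$. By Lemma 2(b), $X$ is globally optimal if it is optimal in $\mathcal A(X)$. Optimizing over $\mathcal A(X)$ takes $n^{O(k)}$ queries and two recursive calls, on $|X|$ and $n-|X|$ actions.

This recursion makes little progress when $X$ is nearly empty or nearly full. As in [BDFS], we follow the optimum along a path of prices. The new step is to choose the path so that the optimum stays $\Omega(\sqrt n)$ away from both extremes.

For $n<64$, use exhaustive search. Otherwise put $d=\lfloor\sqrt n/8\rfloor$, and call $S$ *central* if $d\le|S|\le n-d$.

**Lemma 9.** One can construct in polynomial time a family $\mathcal S$ of $O(n^2)$ integer vectors, with nonzero entries of absolute value at most $n$, with the following property. For every $T$ with $\sqrt n\le|T|\le n-\sqrt n$, there is $s\in\mathcal S$ such that every set $S$ with $s(S)\ge s(T)$ is central.

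*Proof.* Arrange $N$ on a cycle. For each arc $W$ whose length $h$ is a power of two, index the columns of the Sylvester–Hadamard matrix of order $h$ by $W$. Each nonconstant row splits $W$ into two halves. For every such half $R$ with $|R|>d$, put both
$$s=(|R|-d)\mathbf 1-n\mathbf 1_R$$
and $-s$ into $\mathcal S$. This gives $O(n^2)$ vectors with the stated entries.

Complementing all sets corresponds to negating $s$. So we may assume $t=|T|\le n/2$. Choose a power of two $h$ with $t\le h<2t$.

Over arcs $W$ of length $h$, the count $|T\cap W|$ has mean $\nu=th/n\ge t^2/n\ge1$. It changes by at most one between consecutive arcs. So some arc has count $a=\lfloor\nu\rfloor$, and $\nu/2\le a\le h/2$.

By Parseval's identity, the squared inner products of $\mathbf 1_{T\cap W}$ with the nonconstant rows sum to $ha-a^2\ge ha/2$. One of these inner products therefore has absolute value at least $\sqrt{a/2}\ge\sqrt\nu/2$. One half $R$ of that row satisfies
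$$|T\cap R|\le\frac\nu2-\frac{\sqrt\nu}4\le\frac{t|R|}{n}-\frac{t}{4\sqrt n}\le\frac{t(|R|-2d)}n.$$
In particular $|R|\ge2d$. The corresponding vector $s$ is in $\mathcal S$, and $s(T)\ge td$.

Suppose $s(S)\ge td$. Every entry of $s$ is less than $|R|<t$, so $|S|\ge d$. Also $s(N)=-nd$, so $s(N\setminus S)<-nd$. Every entry exceeds $-n$, so $|N\setminus S|>d$. ∎

### The algorithm

First evaluate $u$ on every set with fewer than $\sqrt n$ or more than $n-\sqrt n$ elements.

Then, for each $s\in\mathcal S$, start from $X=\{i:s_i>0\}$ and repeat the following steps.

1. If $X$ is not central, abandon this $s$.
2. If no $Y\in\mathcal A(X)$ has $u(Y)>u(X)$, record $X$ and finish this $s$.
3. Otherwise, among those $Y$, find one maximizing
$$\frac{u(Y)-u(X)}{s(X)-s(Y)},\tag{3}$$
and replace $X$ by $Y$.

Return the best set among those evaluated at the start and those recorded.

### Correctness

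We maintain the invariant that $X$ maximizes $u+\mu s$ for some $\mu>0$. It holds initially for large $\mu$, because $X$ is the unique maximizer of $s$.

Given the invariant, $u(Y)>u(X)$ implies $s(Y)<s(X)$. Also, the maximum $\mu^*$ of (3) lies in $(0,\mu]$.

No $Z\in\mathcal A(X)$ beats $X$ under $u+\mu^*s$. If $u(Z)>u(X)$, this follows from the definition of $\mu^*$. Otherwise $X$ is at least as good as $Z$ at parameters $0$ and $\mu$, and hence at every parameter between them.

By Lemma 2(b), $X$ maximizes $u+\mu^*s$ globally. The chosen $Y$ ties with $X$ there, so the invariant is preserved. The integer $s(X)$ strictly decreases, so there are $O(n^2)$ iterations.

Let $T$ maximize $u$. If $T$ was not evaluated at the start, take $s$ from Lemma 9. The invariant gives
$$u(X)+\mu s(X)\ge u(T)+\mu s(T)\ge u(X)+\mu s(T).$$
So $s(X)\ge s(T)$, and $X$ is always central. This $s$ is never abandoned. The set it records is globally optimal by Lemma 2(b).

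### Running time

Steps 2 and 3 are carried out by the Newton–Dinkelbach method [Din]. Start with $\mu_0=0$, and find $Y_i$ maximizing $u+\mu_is$ over $\mathcal A(X)$.

- If $Y_i$ strictly beats $X$, then $u(Y_i)>u(X)$ by the argument above. Let $\mu_{i+1}\in(\mu_i,\mu^*]$ be its ratio (3), and continue.
- Otherwise stop. If $i=0$, Step 2 applies. If $i>0$, then $Y_{i-1}$ maximizes (3).

In each non-final round $i\ge1$, the set $Y_i$ strictly beats $Y_{i-1}$ at $\mu_i$ but not at $\mu_{i-1}$. So $s(Y_i)>s(Y_{i-1})$, and there are $O(n^2)$ rounds.

In total the algorithm makes $O(n^6)$ recursive calls. Each is on an $\mathrm{ASC}_k$ function with at most $n-d$ actions. Since $d\ge\sqrt n/16$, we have $\sqrt{n-d}\le\sqrt n-\frac1{32}$. The recursion therefore has depth at most $32\sqrt n$, and $n^{O(\sqrt n)}$ nodes. The initial enumeration costs $n^{O(\sqrt n)}$ at each node.

Each level of recursion adds a term $\mu s$ to the objective. Here $\mu$ is a difference of two current values divided by an integer of size $O(n^2)$. Bit lengths thus grow by $O(\beta+\log n)$ per level and remain polynomial. The total time is $n^{O(\sqrt n)}$. ∎

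## 6. What remains open

We do not obtain polynomial time for every ASC reward. The null set excluded by Theorem B contains natural functions. For example, Lemma 8 shows that the Ultra function $\min(|S|,n/2)$ is not in $\mathcal N_k$ for even $n\ge6k$. Theorem A covers this function, but for a general function in that null set our best bound is Theorem C.

The maximality conjecture of [BDFS] is a worst-case statement, and we do not settle it.
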